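\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\gt}[1]{\xrightarrow{#1}}

\begin{document}

\title{Deciding if a deterministic pushdown automaton\\ has a real-time equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that it is decidable whether the language of a given deterministic pushdown automaton (DPDA) is accepted by some real-time DPDA, i.e., by a DPDA without $\varepsilon$-steps. We also show that $\varepsilon$-steps can be unavoidable for only one reason, described by five words of which two are iterated. The proof works with first-order grammars. It builds on Jan\v{c}ar's idea of certifying semantic infiniteness by comparing an iterated path with its limit, and it calls S\'enizergues's equivalence procedure as a subroutine.

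A test for the smaller class of languages accepted in real time by empty stack was given by Oyamaguchi, Inagaki and Honda (1980). To our knowledge, the question for the full class of real-time DPDA, accepting by final states, has been open.
\end{abstract}

\section{Introduction}

For a class of machines and its subclass, the \emph{containment problem} asks if a given machine has an equivalent in the subclass. For deterministic pushdown automata (DPDA) such problems have been studied since Stearns's regularity test~\cite{Stearns,Valiant75} and Valiant's thesis~\cite{Valiant73}. They are closely tied to the equivalence problem~\cite{FG}, whose decidability was established by S\'enizergues~\cite{Sen}. His theorem makes the positive instances semidecidable for the usual subclasses, but it gives no way of recognizing the negative ones.

One of the most basic subclasses consists of the \emph{real-time} DPDA, which read a letter in every step. Nondeterministic pushdown automata never need $\varepsilon$-steps, but deterministic ones do. A standard example is
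\begin{equation}\label{eq:example}
\{a^nb^kc\,a^n\mid n,k\geq 0\}\ \cup\ \{a^nb^kd\,b^ka^n\mid n,k\geq 0\}.
\end{equation}
Here the automaton must store $k$ above $n$, and after reading $c$ it needs $n$ immediately. The distinction matters algorithmically as well. Equivalence of real-time DPDA was decided~\cite{Oya} a decade before the general case, and $\varepsilon$-steps also require a separate treatment in the work on bisimulation finiteness~\cite{GP20,GP23}.

It is thus natural to ask if we can recognize the DPDA whose $\varepsilon$-steps can be avoided. The closest result we know is due to Oyamaguchi, Inagaki and Honda~\cite{OIH}. They decide if a DPDA accepts a \emph{real-time strict} language in the sense of~\cite{HH}, i.e., a language accepted in real time by empty stack. Such an automaton has to spend input letters on erasing everything it has stored. The class is therefore much smaller, even among prefix-free languages; e.g., $\{a^nb^kc\mid k\leq n\}$ is real-time but not real-time strict. For acceptance by final states there are necessary conditions, like the pumping lemma in~\cite{Iga}, but we are not aware of any decision procedure.

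\emph{Contribution of this paper.}
We show that the containment problem for real-time DPDA is decidable, and that an equivalent real-time DPDA can be constructed when it exists. We also show that every deterministic context-free language that is not real-time contains a pattern like that in~\eqref{eq:example}.

Our starting point is Jan\v{c}ar's proof that finiteness up to bisimilarity is decidable for pushdown processes~\cite{Jan20}. His witness of infiniteness is a path ending with a loop that can be repeated forever. The visited configurations converge to a limit, and if they never become equivalent to it, then they belong to infinitely many classes.

We look at how much such a limit remembers. A real-time automaton whose stack grows along a loop loses, in the limit, access to everything that it stored before. Hence one loop can properly approach only finitely many limits. In~\eqref{eq:example}, by contrast, the loop $b$ approaches a different limit for each $n$. Our witness therefore has two loops: the second is compared with its limit to show that the stack must grow, and the first is compared with its limit to show that infinitely many different languages stay accessible during this growth.

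The main work is to show that a witness exists whenever the language is not real-time. A given automaton may store the $b$'s needlessly, and whether it does so can depend on an equivalence between two configurations with an unbounded stack. We remove such needless storage by passing to a grammar in which the arguments of nonterminals satisfy no hidden equations. We then find a first loop whose iteration does not make the second one needless.

\emph{Remark on the origin of the tools.}
The use of stairs, of their limits, and of two semidecision procedures follows~\cite{Jan20}. Eliminating a variable from an equation is a basic step in the equivalence proofs~\cite{Sen,Jan12}. Covering the reachable tuples by finitely many irreducible sets is inspired by the linear hull of weighted automata, introduced by Bell and Smertnig~\cite{BS}. Our choice of the first loop adapts the idea of Jacob's theorem on factors of long matrix products~\cite{Jacob}. We prove the versions that we need.

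\emph{Organization of the paper.}
Section~\ref{sec:prelim} introduces the notions and states the result, which is proven in Section~\ref{sec:proof}. Section~\ref{sec:remarks} contains some further observations; one of them is that the containment problem for linear languages is undecidable for DPDA. The appendix proves this, and recalls the translations between automata and grammars.

\section{Basic Notions, and Result}\label{sec:prelim}

We put $\Nat=\{0,1,2,\dots\}$ and fix a finite alphabet $\Sigma$. By $\Lang$ we denote the set of all languages over $\Sigma$. The \emph{residual} of $L\in\Lang$ by a word $u$ is $u^{-1}L=\{w\mid uw\in L\}$.

\paragraph{Deterministic pushdown automata.}
In one step a DPDA changes its control state and replaces the top stack symbol with a (possibly empty) word. The step either reads a letter or is an \emph{$\varepsilon$-step}. It is determined by the state, the top symbol, and the letter read; if a state and a top symbol allow an $\varepsilon$-step, then they allow no other step. A word is accepted if the automaton reads it and then is in a final state, possibly after some $\varepsilon$-steps. A DPDA is \emph{real-time} if it has no $\varepsilon$-steps, and a language is \emph{real-time} if some real-time DPDA accepts it.

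\paragraph{Terms and substitutions.}
Terms are built from variables $x_1,x_2,\dots$ and from a finite set $\calN$ of ranked \emph{nonterminals}. A term is a finite or infinite ordered tree that has only finitely many different subterms; it can thus be given by a finite graph. The root has \emph{depth} $0$. By $\var(E)$ we denote the set of variables occurring in $E$, and $E$ is \emph{ground} if this set is empty.

For a substitution $\sigma$, the term $E\sigma$ arises from $E$ by replacing each variable $x$ with $x\sigma$. We compose substitutions so that $E(\sigma\theta)=(E\sigma)\theta$. A substitution \emph{fixes} $x$ if $x\sigma=x$.

For a nonterminal $A$ of arity $m$ we call $x_1,\dots,x_m$ the \emph{variables of $A$}, and we write $A$ also for the term $A(x_1,\dots,x_m)$. Every term that is not a variable thus has the form $A\sigma$. In this situation we identify $\sigma$ with the tuple $(x_1\sigma,\dots,x_m\sigma)$ of \emph{root-successors}.

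\paragraph{Deterministic first-order grammars.}
A \emph{grammar} $\calG$ consists of a set $\calN$ of nonterminals, a subset of \emph{accepting} nonterminals, an initial nonterminal $S$ of arity $0$, and exactly one \emph{rule}
\[A\gt{a}E\]
for each $A\in\calN$ and $a\in\Sigma$. Here $E$ is a term, possibly infinite, that contains only variables of $A$. The rule induces the transitions $A\sigma\gt{a}E\sigma$ for all $\sigma$. Variables have no transitions. We extend the notation to $E\gt{w}F$ for words $w$, and we then say that $F$ is \emph{reachable from} $E$.

\paragraph{Languages of terms.}
Let $\var(E)\subseteq\{x_1,\dots,x_m\}$ and $\alpha=(\alpha_1,\dots,\alpha_m)\in\Lang^m$. We put
\[
E[\alpha]=\{w\mid E\gt{w}F\text{ where the root of $F$ is accepting}\}\ \cup\
\{wz\mid E\gt{w}x_i\text{ and }z\in\alpha_i\}.
\]
For a tuple $\sigma$ of terms we define $\sigma[\alpha]$ componentwise, so $\sigma$ induces a mapping on tuples of languages. For ground terms and tuples we write just $L(E)$ and $L(\sigma)$. The language of the grammar is $L(\calG)=L(S)$. We write $E\equiv F$ if $E[\alpha]=F[\alpha]$ for all $\alpha$.

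Two languages \emph{agree below $n$} if they contain the same words of length less than $n$. The following facts are immediate. For the third one, note that a transition decreases the depth of an occurrence of a variable by at most one.
\begin{enumerate}
\item[(F1)] If $E\gt{w}F$, then $E\sigma\gt{w}F\sigma$ and $w^{-1}E[\alpha]=F[\alpha]$.
\item[(F2)] We have $(E\sigma)[\alpha]=E[\sigma[\alpha]]$.
\item[(F3)] If the variables not fixed by $\sigma$ occur in $E$ only in depths at least $n$, then $E[\alpha]$ and $(E\sigma)[\alpha]$ agree below $n$.
\item[(F4)] If $\alpha$ and $\beta$ componentwise agree below $n$, then $E[\alpha]$ and $E[\beta]$ agree below $n$. They agree below $n{+}1$ when $E$ is not a variable.
\end{enumerate}
Grammars and DPDA define the same languages, and the translations in both directions are effective; we recall them in the appendix.

\paragraph{Main result.}

\begin{theorem}\label{th:main}
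There is an algorithm that, given a DPDA, decides if its language is real-time. In the positive case it constructs an equivalent real-time DPDA.
\end{theorem}

The proof also yields a characterization that does not refer to any machine. A \emph{delay pattern} of a language $L$ consists of words $u,v,y,w,z$ and an infinite set $J\subseteq\Nat$ such that
\begin{enumerate}
\item[(P1)] for each $n\in J$, the set $\{(uv^nyw^k)^{-1}L\mid k\in\Nat\}$ is infinite;
\item[(P2)] for each $n\in J$, the residual $K_n=(uv^nyw^kz)^{-1}L$ does not depend on $k$;
\item[(P3)] the set $\{K_n\mid n\in J\}$ is infinite.
\end{enumerate}
For the language~\eqref{eq:example} we can take $u=y=\varepsilon$, $v=a$, $w=b$, $z=c$, and $J=\Nat$.

\begin{theorem}\label{th:pattern}
A language accepted by a DPDA is real-time iff it has no delay pattern.
\end{theorem}

\section{Proof of Theorems~\ref{th:main} and~\ref{th:pattern}}\label{sec:proof}

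\subsection{Semidecidability of the positive case}

We use the following result as a subroutine.

\begin{theorem}[\cite{Sen}]\label{th:sen}
It is decidable if two given DPDA accept the same language.
\end{theorem}

Given a DPDA, we can enumerate all real-time DPDA and compare each of them with the given one. This procedure finds a real-time equivalent if there is one. It remains to provide a procedure that halts exactly when there is none.

\subsection{Semidecidability of the negative case}

Section~\ref{sec:facts} shows that delay patterns exclude real-time acceptance, and collects some facts on equations. Section~\ref{sec:witness} defines witnesses, which are finite and verifiable descriptions of delay patterns. Section~\ref{sec:exists} shows that a witness exists whenever the language is not real-time.

\subsubsection{Some general facts on real-time automata, and on equations}\label{sec:facts}

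\begin{proposition}\label{prop:lower}
A real-time language has no delay pattern.
\end{proposition}

\begin{proof}
Suppose that a real-time DPDA accepts a language with a delay pattern. We fix $n\in J$ and consider the run on the infinite word $uv^nyww\cdots$. By (P1) the run never blocks. Moreover, after the prefix $uv^ny$ it never repeats a configuration at the same position within $w$, since it would then be ultimately periodic and would yield finitely many residuals. Hence the stack height tends to infinity.

We choose a moment after $uv^ny$ such that the height never later falls below its value at this moment. We associate with $n$ the triple consisting of the state, the top symbol, and the position within $w$ at this moment. The rest of the run does not depend on the stack under this top symbol.

Suppose that $n,n'\in J$ have the same triple. After $t$ further letters the two runs are then in the same state and have the same $h(t)$ topmost stack symbols, where $h(t)$ tends to infinity. Given a word $z'$, we choose $t$ so that a copy of $w$ has just been completed and $h(t)>|zz'|$. The automaton pops at most one symbol per letter, so it accepts $zz'$ from both configurations or from neither. Hence $K_n=K_{n'}$ by (P2). There are only finitely many triples, which contradicts (P3).
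\end{proof}

\paragraph{Equations and flats.}
We now assume a fixed grammar. An \emph{equation} $E=F$ is a pair of terms over $x_1,\dots,x_m$, and its \emph{solutions} are the tuples $\alpha\in\Lang^m$ with $E[\alpha]=F[\alpha]$. A \emph{flat} in $\Lang^m$ is the set of common solutions of some (possibly infinite) family of equations. It is \emph{proper} if it differs from $\Lang^m$. Flats are closed under intersections, and by (F2) also under preimages by substitutions.

\begin{proposition}\label{prop:elim}
Let $E\not\equiv F$, and let $E=F$ have a solution. Then there are a variable $x_i$ and a term $H\neq x_i$, reachable from $E$ or from $F$, such that each solution $\alpha$ satisfies $\alpha_i=H[\alpha]$.
\end{proposition}

\begin{proof}
We follow a word simultaneously from $E$ and from $F$ until one side reaches a variable $x_i$. If for some word the other side is then a term $H\neq x_i$, we are done by (F1). Otherwise the two sides always reach the same variable at the same time. Before this happens, their roots are both accepting or both nonaccepting, since the equation has a solution. This gives $E\equiv F$, a contradiction.
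\end{proof}

\begin{proposition}\label{prop:chain}
A strictly monotone chain of nonempty flats in $\Lang^m$ has at most $m{+}1$ members.
\end{proposition}

\begin{proof}
We use induction on $m$; the set $\Lang^0$ is a singleton. Let $W_0\supsetneq W_1\supsetneq\cdots\supsetneq W_k\neq\emptyset$, where $k\geq 1$. As $W_1$ is proper, by Proposition~\ref{prop:elim} its elements satisfy $\alpha_i=H[\alpha]$ for some $H\neq x_i$.

If $H$ is a variable, we put $H^*=H$. Otherwise we let $H^*$ arise by redirecting all arcs that lead to $x_i$ in a graph of $H$ to its root. In both cases $x_i\notin\var(H^*)$, and $\alpha_i=H^*[\alpha]$ on $W_1$. In the second case this follows by repeatedly substituting $H$ for $x_i$ and using (F3).

Hence deleting the $i$th component is injective on $W_1$. It maps each $W_j$, $j\geq 1$, onto a flat in $\Lang^{m-1}$, whose equations arise from those of $W_j$ by substituting $H^*$ for $x_i$. The induction hypothesis yields $k\leq m$.
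\end{proof}

The next fact allows us to verify infinitely many inequalities by a single test.

\begin{proposition}\label{prop:iterate}
Let $Z\subseteq\Lang^m$ be a flat, and let $\sigma$ be an $m$-tuple of terms over $x_1,\dots,x_m$. If $\sigma^m[\alpha]\notin Z$, then $\sigma^n[\alpha]\notin Z$ for infinitely many $n$.
\end{proposition}

\begin{proof}
The sets $Y_k=\{\beta\mid\sigma^n[\beta]\in Z\text{ for all }n\geq k\}$ are flats. We have $Y_k\subseteq Y_{k+1}$, and $Y_{k+1}$ is the preimage of $Y_k$ by $\sigma$. If $Y_0$ is empty, then all $Y_k$ are empty. Otherwise $Y_k=Y_{k+1}$ for some $k\leq m$, by Proposition~\ref{prop:chain}, and the sequence is constant from this point on. In both cases $\alpha\notin Y_m$ implies that $\alpha$ belongs to no $Y_k$.
\end{proof}

\paragraph{Normalized grammars.}
As in~\cite{Jan20}, a grammar is \emph{normalized} if each variable of each nonterminal $A$ is reachable from $A$. Every subterm of a term $E$ is then reachable from $E$. By (F1) we thus get the following \emph{cancellation property}:
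\begin{center}
if $E[\alpha]=E[\beta]$, then $\alpha_i=\beta_i$ for all $x_i\in\var(E)$.
\end{center}
If a grammar is not normalized, we can delete the $i$th successor of every $A$-labelled node, simultaneously for all pairs $(A,i)$ where $x_i$ is not reachable from $A$. Such a variable $x_i$ then no longer occurs in the rules of $A$, and the deletion commutes with transitions. We get a grammar with the same language, in which some arities are smaller and none is larger.

\subsubsection{Witnesses of delay patterns}\label{sec:witness}

We assume a normalized grammar.

\paragraph{Loops and pumps.}
A substitution $\sigma$ is a \emph{loop at} $A$ if $A\gt{w}A\sigma$ for some $w\neq\varepsilon$. The powers $\sigma^n$, $n\geq 1$, are then loops at $A$ as well. Let $V$ be a set of variables of $A$. A loop $\sigma$ at $A$ is a \emph{$V$-pump} if
\begin{enumerate}
\item $\bigcup_{x\in V}\var(x\sigma)=V$;
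\item for some $x\in V$, the term $x\sigma$ is not a variable;
\item whenever $x\in V$ and $x\sigma$ is a variable, this variable is fixed by $\sigma$.
\end{enumerate}
If a loop $\sigma$ satisfies 1 and 2, and $m$ is the arity of $A$, then $\sigma^{m!}$ is a $V$-pump. Indeed, conditions 1 and 2 are inherited by powers. If $x\sigma^{m!}$ is a variable, then so are all of $x,x\sigma,\dots,x\sigma^{m!}$. Hence the last of them lies on a cycle of length at most $m$, and it is fixed by $\sigma^{m!}$.

The next lemma is a deterministic form of the comparison with the limit in~\cite{Jan20}.

\begin{lemma}\label{lem:limit}
Let $\sigma$ be a $V$-pump, and let $\sigma[\alpha]$ and $\alpha$ differ on $V$. Then for every infinite $J\subseteq\Nat$ the tuples $\sigma^n[\alpha]$, $n\in J$, have infinitely many different restrictions to $V$.
\end{lemma}

\begin{proof}
By condition 1, $\sigma$ induces a mapping $f$ on $V$-indexed tuples of languages, and $f$ is injective by cancellation. Let $\alpha'$ be the restriction of $\alpha$ to $V$, so $f(\alpha')\neq\alpha'$.

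For $x\in V$, the variables not fixed by $\sigma$ occur in $x\sigma^n$ only in depths at least $n$. This follows by induction on $n$. Indeed, an occurrence of such a variable in $(x\sigma^n)\sigma$ lies in $x'\sigma$ for an occurrence of some $x'\in V$ in $x\sigma^n$. This $x'$ is not fixed, and $x'\sigma$ is not a variable, by condition 3.

By (F3), all tuples $f^k(\alpha')$ with $k\geq n$ thus agree below $n$. Hence they converge to a \emph{limit} $\lambda$, and $f(\lambda)=\lambda$ by (F4). If we had $f^n(\alpha')=\lambda=f^n(\lambda)$, then injectivity would give $\alpha'=\lambda$, and so $f(\alpha')=\alpha'$. The sequence therefore converges to $\lambda$ and never reaches it. This entails that no tuple occurs in it infinitely often.
\end{proof}

\paragraph{Candidates and witnesses.}
A \emph{candidate} consists of four paths
\[
S\gt{u}A\gamma,\qquad A\gt{v}A\sigma,\qquad A\gt{y}B\rho,\qquad B\gt{w}B\tau
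\qquad(v,w\neq\varepsilon),
\]
of variables $p,q$ of $B$, and of a set $U$ of variables of $B$, such that
\begin{itemize}
\item $\tau$ is a $U$-pump, $q\in U$, and $\tau$ fixes $p$;
\item $\sigma$ is a $V$-pump for $V=\var(p\rho)$.
\end{itemize}
A candidate describes the paths $S\gt{uv^nyw^k}B\tau^k\rho\sigma^n\gamma$. The term $p\rho\sigma^n\gamma$ remains a root-successor however often $w$ is repeated.

Let $m$ be the arity of $A$. The candidate is a \emph{witness} if
\begin{enumerate}
\item[(W1)] $L(x\sigma\gamma)\neq L(x\gamma)$ for some $x\in V$, and
\item[(W2)] $L(q\tau\rho\sigma^m\gamma)\neq L(q\rho\sigma^m\gamma)$.
\end{enumerate}
Witnesses can be enumerated, since each of the two inequalities is confirmed by a single word.

\begin{lemma}\label{lem:sound}
If a normalized grammar $\calG$ has a witness, then $L(\calG)$ has a delay pattern.
\end{lemma}

\begin{proof}
We put $\alpha=L(\gamma)$ and $\beta_n=(\rho\sigma^n)[\alpha]$, and we choose $z$ so that $B\gt{z}p$. By (W2) and Proposition~\ref{prop:iterate}, applied to the solutions of $q\tau\rho=q\rho$, the set
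\[J=\{n\mid (q\tau)[\beta_n]\neq q[\beta_n]\}\]
is infinite.

Let $n\in J$. Then $\tau[\beta_n]$ and $\beta_n$ differ on $U$, so there are infinitely many tuples $\tau^k[\beta_n]$, by Lemma~\ref{lem:limit}. The residual of $L(\calG)$ by $uv^nyw^k$ is $B[\tau^k[\beta_n]]$. Cancellation thus gives (P1).

Since $\tau$ fixes $p$, the residual by $uv^nyw^kz$ is $K_n=(p\rho)[\sigma^n[\alpha]]$ for every $k$. This is (P2).

Finally, by (W1) and Lemma~\ref{lem:limit}, the tuples $\sigma^n[\alpha]$, $n\in J$, have infinitely many restrictions to $V=\var(p\rho)$. Cancellation gives (P3).
\end{proof}

\subsubsection{Each language that is not real-time has a witness}\label{sec:exists}

We call a loop $\tau$ at $B$ a \emph{sticky pump} if it is a $U$-pump for some $U$ and fixes some variable of $B$. We first show that a grammar without sticky pumps can be simulated in real time. The converse fails, because a pump need not change the languages of the terms to which it is applied, and the fixed variable may stand for only finitely many languages. We therefore pass to a special grammar, and show that in this grammar every sticky pump is a part of a witness.

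\paragraph{Stacks.}
We assume a normalized grammar, and denote its maximum arity by $M$. An \emph{edge} is a triple $(B,\sigma,A)$ such that $B\sigma$ is a subterm of the right-hand side of a rule of $A$. There are finitely many edges. A \emph{stack} is a sequence
\[A_0,\ \sigma_1,\ A_1,\ \sigma_2,\ \dots,\ \sigma_n,\ A_n\qquad(n\geq 0)\]
in which all $(A_{k-1},\sigma_k,A_k)$ are edges. Its \emph{top} is $A_0$, its \emph{bottom} is $A_n$, and its \emph{term} is $A_0\sigma_1\cdots\sigma_n$. Stacks correspond to the canonical stairs of~\cite{Jan20}, read backwards.

\begin{proposition}\label{prop:stack}
The terms reachable from $A$ are exactly the variables of $A$ and the terms of the stacks with bottom $A$.
\end{proposition}

\begin{proof}
For each edge $(B,\sigma,A')$, the term $B\sigma$ is reachable from $A'$ by a nonempty word, due to normalization. Hence all the listed terms are reachable.

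Conversely, we show that the listed set is closed under transitions. Consider the term of a stack and a rule $A_0\gt{a}F$. If $F$ is not a variable, it provides a new top edge. Let $F$ be a variable. Then either $F\sigma_1\cdots\sigma_n$ is a variable of $A$, or there is a least $k$ such that $F\sigma_1\cdots\sigma_k$ is not a variable. In the latter case this term is a component of $\sigma_k$. It thus has the form $B\sigma$ for an edge $(B,\sigma,A_k)$, which replaces the first $k$ edges.
\end{proof}

Given a stack and a term $C_0$ over the variables of its top, we \emph{trace} $C_0$ by putting
\[C_k=C_0\sigma_1\cdots\sigma_k,\qquad V_k=\var(C_k).\]
The $k$th edge is \emph{idle} if $\sigma_k$ maps all variables in $V_{k-1}$ to variables. We will use two simple observations.
\begin{enumerate}
\item[(S1)] A sequence of consecutive idle edges changes the traced term only by a mapping from variables to variables. There are at most $M^M$ such mappings.
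\item[(S2)] Let $k<l$, $A_k=A_l$ and $V_k=V_l$, and let some of the edges $k{+}1,\dots,l$ be non-idle. Then $\sigma_{k+1}\cdots\sigma_l$ is a loop at $A_k$ that satisfies conditions 1 and 2 for $V_k$. Hence some of its powers is a $V_k$-pump.
\end{enumerate}

\paragraph{Grammars without sticky pumps.}

\begin{lemma}\label{lem:upper}
If a normalized grammar $\calG$ has no sticky pump, then $L(\calG)$ is real-time.
\end{lemma}

\begin{proof}
Call a term \emph{open} if it is reachable from some nonterminal and some of its root-successors is a variable. We first show that there are finitely many open terms.

An open term is the term of a stack for which $p_0\sigma_1\cdots\sigma_n$ is a variable, for some variable $p_0$ of $A_0$. All $p_k=p_0\sigma_1\cdots\sigma_k$ are then variables. We trace $C_0=A_0$. Suppose that the triple $(A_k,V_k,p_k)$ is the same at the beginnings of two different non-idle edges. Then (S2) yields a pump that fixes $p_k$, and this is excluded. Hence the number of non-idle edges is bounded independently of the stack. By (S1), only finitely many terms can arise in this way.

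Let $Q$ consist of all open terms and all terms $A(x_1,\dots,x_m)$. Let $\calF$ be the finite set of subterms of those terms that are reachable from $Q$ by one transition. Each term in $\calF$ is reachable from some nonterminal.

We define a DPDA with the set $Q$ of states. The initial state is $S$, and the final states are the terms with accepting roots. Besides a bottom marker, the stack symbols are the tuples $\theta$ such that $A\theta\in\calF$ for some $A$ and no component of $\theta$ is a variable. In state $C$ the automaton reads a letter $a$ and does the following, all in one step.
\begin{enumerate}
\item It takes $C'$ such that $C\gt{a}C'$. If $C'$ is a variable $x_i$, it pops the top symbol $\theta_1$ and replaces $C'$ with $x_i\theta_1$.
\item Now $C'=A\theta$ belongs to $\calF$. If some component of $\theta$ is a variable, then $C'$ is open, and it becomes the new state. Otherwise $\theta$ is pushed, and the new state is $A(x_1,\dots,x_m)$.
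\end{enumerate}
These steps maintain the following invariant. If the automaton has read $w$, is in state $C$, and has $\theta_1,\dots,\theta_k$ above the marker (with $\theta_1$ on top), then $S\gt{w}C\theta_1\cdots\theta_k$. Moreover, each of $C,\theta_1,\dots,\theta_k$ contains only variables for which the next tuple has a component, and the last of them is ground. In particular, the marker is never popped. Thus we have a real-time DPDA accepting $L(\calG)$.
\end{proof}

\paragraph{Free grammars.}
For a nonterminal $A$ of arity $m$ in a normalized grammar we define
\begin{itemize}
\item $R(A)=\{L(\gamma)\mid A\gamma\text{ is reachable from }S\}\subseteq\Lang^m$, and
\item $T(A)$ as the set of terms that are reachable from $A$ or from $S$.
\end{itemize}
The set $T(A)$ is closed under transitions and subterms. An \emph{$A$-flat} is a flat in $\Lang^m$ defined by equations between terms from $T(A)$. If $B\sigma\in T(A)$, then $E\in T(B)$ implies $E\sigma\in T(A)$. Hence the preimage of a $B$-flat by $\sigma$ is an $A$-flat. Moreover, such a $\sigma$ maps $R(A)$ into $R(B)$.

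We call $A$ \emph{free} if $R(A)$ is not contained in the union of finitely many proper $A$-flats. In particular, $R(A)$ is then nonempty. A \emph{grammar} is \emph{free} if it is normalized and all its nonterminals are free.

\begin{lemma}\label{lem:free}
Every language accepted by a DPDA is the language of some free grammar.
\end{lemma}

\begin{proof}
With each grammar we associate the multiset of the arities of its nonterminals. A multiset decreases when some of its elements are each replaced with finitely many (possibly no) smaller numbers; this ordering is well-founded. We choose a grammar $\calG$ for the given language whose multiset is minimal. It is normalized, since normalization would decrease the multiset. Assuming that some nonterminal is not free, we construct a smaller grammar $\calG'$ with the same language.

\emph{Types.}
For each $A$ we start with the family $\{\Lang^m\}$. Whenever the family has a member $W$ such that $R(A)\cap W$ is covered by finitely many $A$-flats strictly contained in $W$, we replace $W$ with these flats. The process ends, by Proposition~\ref{prop:chain} and K\"onig's lemma. We call the resulting flats the \emph{types of $A$}. They are nonempty and cover $R(A)$. A free nonterminal has the single type $\Lang^m$, and all types of a nonterminal that is not free are proper.

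Let $W$ be a type of $A$, and let $B\sigma\in T(A)$. We claim that
\begin{equation}\label{eq:type}
\text{$\sigma$ maps the whole of $W$ into one type of $B$.}
\end{equation}
Indeed, the preimages of the types of $B$, intersected with $W$, are finitely many $A$-flats that cover $R(A)\cap W$. Since $W$ cannot be replaced, one of them equals $W$.

\emph{The new grammar.}
For each type $W$ of $A$ we take a nonterminal $A_W$, which is accepting iff $A$ is. If $W$ is not proper, then $A_W$ has all the variables of $A$. If $W$ is proper, we use Proposition~\ref{prop:elim} to fix $x_i$ and $H\in T(A)$, $H\neq x_i$, such that $\alpha_i=H[\alpha]$ for all $\alpha\in W$. We then call $x_i$ \emph{eliminated}, and $A_W$ has the remaining variables of $A$. (We ignore their renumbering, and we ignore the $i$th component of $\alpha$ when writing $A_W[\alpha]$.)

We define a translation $t=t_{A,W}$ of the terms in $T(A)$ as follows.
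\begin{itemize}
\item $t(x_j)=x_j$ if $x_j$ is not eliminated, and $t(x_i)=t(H)$ for the eliminated $x_i$.
\item For $B\sigma\in T(A)$ we fix a type $W'$ of $B$ according to~\eqref{eq:type}. The term $t(B\sigma)$ has the root $B_{W'}$, and its root-successors are $t(x_j\sigma)$ for the variables $x_j$ of $B_{W'}$.
\end{itemize}
As $H\neq x_i$, these clauses determine a tree $t(E)$. It has finitely many subterms, since each of them is the translation of a subterm of $E$ or of $H$. For each rule $A\gt{a}E$ of $\calG$, the grammar $\calG'$ has the rules $A_W\gt{a}t_{A,W}(E)$. Its initial nonterminal is $S_W$ for the only type $W$ of $S$. Thus each free nonterminal is replaced with one of the same arity, and each other nonterminal with finitely many of smaller arity. The multiset has decreased.

\emph{Equality of languages.}
We show by induction on $n$ that $t_{A,W}(E)[\alpha]$ and $E[\alpha]$ agree below $n$, for all $A$, all types $W$ of $A$, all $\alpha\in W$, and all $E\in T(A)$. The case $n=0$ is trivial. Assume the claim for $n$.

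Let $E=B\sigma$, let $W'$ be the type fixed for it, and put $\beta=\sigma[\alpha]$; hence $\beta\in W'$. By the induction hypothesis for the terms $x_j\sigma$ and by (F4), the languages $t_{A,W}(E)[\alpha]$ and $B_{W'}[\beta]$ agree below $n{+}1$. The languages $B_{W'}[\beta]$ and $B[\beta]=E[\alpha]$ agree on the empty word. Their residuals by a letter $a$ are $t_{B,W'}(F)[\beta]$ and $F[\beta]$, where $B\gt{a}F$, and these agree below $n$ by the induction hypothesis. This proves the claim for $n{+}1$ when $E$ is not a variable.

For a variable that is not eliminated the claim is trivial. For the eliminated $x_i$ it is the claim for $H$, which we have already shown, because $\alpha_i=H[\alpha]$ on $W$.

Taking $A=E=S$, we get $L(\calG')=L(\calG)$. This contradicts the choice of $\calG$.
\end{proof}

\paragraph{Finding the first loop.}
We will use the unavoidability of Zimin words, in the following form. For any finite alphabet and any $c,r\in\Nat$, each sufficiently long word has a factor $t_r$ for which there are words $t_j$ and $s_j$ with
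\begin{equation}\label{eq:zimin}
|t_0|\geq c\qquad\text{and}\qquad t_{j+1}=t_j\,s_j\,t_j\quad(0\leq j<r).
\end{equation}
This follows by induction on $r$. If all words of length $\ell$ contain a suitable $t_r$, we cut a long word into blocks of length $\ell$ and take two equal blocks.

\begin{lemma}\label{lem:complete}
A free grammar with a sticky pump has a witness.
\end{lemma}

\begin{proof}
Let $\tau$ be a $U$-pump at $B$ that fixes the variable $p$ of $B$. We choose $q\in U$ such that $q\tau$ is not a variable, and we let $Z$ be the $B$-flat defined by $q\tau=q$. It is proper, since the membership of the empty word in $(q\tau)[\beta]$ does not depend on $\beta$.

We consider the stacks with top $B$ and bottom $S$. Such a stack, with the term $B\delta$, is \emph{live} if $L(\delta)\notin Z$; its \emph{value} is the ground term $p\delta$. For each value $K$ the equation $p=K$ defines a proper $B$-flat, since $K$ is reachable from $S$. By Proposition~\ref{prop:stack}, $R(B)$ is covered by $Z$ and by the flats of the values of live stacks. As $B$ is free, live stacks have infinitely many values.

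Call a live stack \emph{reduced} if no shorter live stack has the same value. There are thus arbitrarily long reduced stacks. In these stacks we trace $C_0=p$.

\medskip
\emph{Step 1: in a reduced stack, among any $c=|\calN|\cdot M^M\cdot(M{+}1)$ consecutive edges there is a non-idle one.}

Otherwise, by (S1), the pair $(A_k,C_k)$ is the same at some positions $k_0<k_1<\dots<k_{M+1}$. Let $n$ be the length of the stack, let $Z_i$ be the preimage of $Z$ by $\sigma_1\cdots\sigma_{k_i}$, and put $\beta_j=L(\sigma_{k_j+1}\cdots\sigma_n)$. Since the stack is live, $\beta_j\notin Z_j$.

For $i<j$, deleting the edges $k_i{+}1,\dots,k_j$ gives a shorter stack. It has the same value, because $C_{k_i}=C_{k_j}$. Hence it is not live, which means that $\beta_j\in Z_i$. The flats $\bigcap_{i<j}Z_i$, for $j=0,\dots,M{+}1$, are therefore nonempty and strictly decreasing. This contradicts Proposition~\ref{prop:chain}.

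\medskip
\emph{Step 2: there are $A$, a term $B\rho$ reachable from $A$, and a loop $\sigma$ at $A$ such that $\sigma$ is a $\var(p\rho)$-pump and $q\tau\rho\sigma^n\not\equiv q\rho\sigma^n$ for all $n$.}

We view a reduced stack as a word whose $k$th letter is $(V_{k-1},A_{k-1},\sigma_k,A_k)$. The alphabet is finite, so some reduced stack has a factor $t_{M+1}$ as in~\eqref{eq:zimin}. Let this factor start with the letter number $i{+}1$. We put
\[A=A_i,\qquad \rho=\sigma_1\cdots\sigma_i,\qquad V=V_i=\var(p\rho).\]
Let $\theta_j$ be the composition of the substitutions in $t_j$, and let $W_j$ be the least flat that contains all tuples $\theta_j[\beta]$. An equation $E=F$ holds on $W_j$ iff $E\theta_j\equiv F\theta_j$. Since $t_j$ is a prefix of $t_{j+1}$, we have $W_0\supseteq W_1\supseteq\dots\supseteq W_{M+1}\neq\emptyset$. By Proposition~\ref{prop:chain}, $W_j=W_{j+1}$ for some $j$.

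We put $\theta=\theta_j$, and we let $\sigma$ be the composition of the substitutions in $t_js_j$. Hence $\theta_{j+1}=\sigma\theta$, and the equality $W_j=W_{j+1}$ says that
\[E\sigma\theta\equiv F\sigma\theta\quad\text{implies}\quad E\theta\equiv F\theta\]
for all terms $E,F$ over the variables of $A$. Applying this $n$ times, we see that $E\sigma^n\theta\equiv F\sigma^n\theta$ implies $E\theta\equiv F\theta$.

The stack is live and its composed substitution begins with $\rho\theta$, so $q\tau\rho\theta\not\equiv q\rho\theta$. Hence $q\tau\rho\sigma^n\theta\not\equiv q\rho\sigma^n\theta$, and thus $q\tau\rho\sigma^n\not\equiv q\rho\sigma^n$, for all $n$.

The factor $t_js_j$ is followed by the same letter with which it starts, and it contains a non-idle edge by Step 1. By (S2), $\sigma$ is a loop at $A$ and some of its powers is a $V$-pump. We replace $\sigma$ with this power; the inequivalences remain valid.

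\medskip
\emph{Step 3: the choice of $\gamma$.}

Let $m$ be the arity of $A$, and let $x\in V$ be such that $x\sigma$ is not a variable. Both sides of the equations
\[x\sigma=x\qquad\text{and}\qquad q\tau\rho\sigma^m=q\rho\sigma^m\]
are reachable from $A$. The first equation defines a proper $A$-flat for the same reason as $q\tau=q$ above, and the second does so by Step 2. As $A$ is free, there is a term $A\gamma$ reachable from $S$ such that $L(\gamma)$ lies in neither of these flats. This gives a candidate that satisfies (W1) and (W2).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:pattern}]
Let $L$ be accepted by a DPDA. We show that the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $L$ is not real-time;
\item[(b)] some normalized grammar for $L$ has a witness;
\item[(c)] $L$ has a delay pattern.
\end{enumerate}
Assume (a), and take a free grammar for $L$ by Lemma~\ref{lem:free}. It has a sticky pump by Lemma~\ref{lem:upper}, and hence a witness by Lemma~\ref{lem:complete}. Thus (a) implies (b). By Lemma~\ref{lem:sound}, (b) implies (c), and by Proposition~\ref{prop:lower}, (c) implies (a). This proves Theorem~\ref{th:pattern}.

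Condition (b) is semidecidable. We enumerate normalized grammars together with their witnesses, and we use Theorem~\ref{th:sen} to check if the language of the grammar is $L$. (We never need to check that a grammar is free.) We run this procedure in parallel with the search for a real-time equivalent. Exactly one of them halts, which proves Theorem~\ref{th:main}.
\end{proof}

\section{Additional Remarks}\label{sec:remarks}

Delay patterns yield a gap. If $L$ is not real-time, then every DPDA for $L$ performs $\Omega(k)$ consecutive $\varepsilon$-steps on some inputs of length $O(k)$, for all large $k$. Indeed, for an arbitrary DPDA the proof of Proposition~\ref{prop:lower} provides $n,n'$ with the same triple and with $K_n\neq K_{n'}$. Let $z'$ separate these languages. The moments after which the height never falls recur, and so does some triple. Hence the two runs are ultimately periodic, and after $k$ further copies of $w$ their stacks share a top part of height $\Omega(k)$. The automaton must pop this whole part when processing the fixed word $zz'$.

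Our proof gives no complexity bound, since Lemma~\ref{lem:free} gives no bound on the size of the free grammar. It also uses determinism essentially, in the cancellation property and in Proposition~\ref{prop:elim}. We leave open the analogous question for nondeterministic first-order grammars under bisimilarity.

We finally note that a containment problem for DPDA can be undecidable when the target class is defined by nondeterministic devices. Linearity is undecidable for general context-free languages~\cite{Gre}. We have not found the following strengthening in the literature; its proof, given in the appendix, is independent of Section~\ref{sec:proof}.

\begin{proposition}\label{prop:linear}
It is undecidable if the language of a given DPDA is linear.
\end{proposition}

\section*{Appendix}

\subsection*{Translations between automata and grammars}

The translations are standard (cf.~\cite{Jan12,Jan20}); we only add the treatment of final states.

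Given a DPDA, we first extend its states with a bit recording whether a final state has been visited since the last letter was read. Let the states be $q_1,\dots,q_m$. We call a pair $qX$ \emph{popping} if the $\varepsilon$-steps from $qX$ remove $X$, ending in some state $q'$; otherwise it is \emph{stable}. This property is decidable, and so is the question whether the bit is set at some time during these $\varepsilon$-steps.

For each stable $qX$ we take a nonterminal $[qX]$ of arity $m$, accepting iff the bit is set at some time during the $\varepsilon$-steps from $qX$. We add nullary nonterminals $[q]$, accepting iff the bit is set in $q$, and a nullary nonaccepting $D$. All rules of $[q]$ and $D$ lead to $D$. Configurations are translated by $\mathcal{T}(q)=[q]$ and
\[
\mathcal{T}(qX\xi)=
\begin{cases}
\mathcal{T}(q'\xi)&\text{if $qX$ is popping,}\\
[qX](\mathcal{T}(q_1\xi),\dots,\mathcal{T}(q_m\xi))&\text{if $qX$ is stable.}
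\end{cases}
\]
Suppose that the $\varepsilon$-steps from a stable $qX$, followed by a step reading $a$, lead to $r\xi$. Then the $a$-rule of $[qX]$ leads to $\mathcal{T}(r\xi)$ with each $[q_i]$ replaced by $x_i$. Otherwise it leads to $D$. The nonterminal $S$ copies the acceptance and the transitions of the translated initial configuration.

Conversely, a DPDA represents a term $A\sigma_1\cdots\sigma_n$ by keeping $A$ in its state and the tuples $\sigma_k$, taken from subterms of right-hand sides, on its stack. For a rule $A\gt{a}B\sigma$ it pushes $\sigma$ and enters $B$. For a rule $A\gt{a}x_i$ it pops $\sigma_1,\sigma_2,\dots$ by $\varepsilon$-steps until $x_i\sigma_1\cdots\sigma_k$ has the form $B\sigma$; then it pushes $\sigma$ and enters $B$. The final states are the accepting nonterminals.

\subsection*{Proof of Proposition~\ref{prop:linear}}

The reduction goes through regular separability, in the spirit of~\cite{SW,Kop}. We fix a deterministic Turing machine with an input, and let $\kappa_0,\kappa_1,\dots$ be the configurations of its computation, encoded as words in the usual way. Let $\mathcal{C}$ be the regular set of words $\mu_1\#\cdots\mu_k\#$ where $k\geq 0$ and all $\mu_i$ are configurations. For $u,v\in\mathcal{C}$ we write $u\lhd v$ if $u=\mu_1\#\cdots\mu_k\#$, each $\mu_i$ has a successor $\mu_i'$, and $v$ begins with $\kappa_0\#\mu'_1\#\cdots\mu'_k\#$.

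Using fresh letters $a,b,c,d,\$$, and writing $u^R$ for the reversal of $u$, we put
\[X=\{u^Ra^nb^{n'}v\mid u,v\in\mathcal{C};\ n,n'\geq 1\}.\]
Let $X_1\subseteq X$ be given by ``$n=n'$ and $u=v$'', let $X_2\subseteq X$ be given by ``$n\neq n'$ and $u\lhd v$'', and let $X_3$ be the rest of $X$. A DPDA can classify the words of $X$: it pushes $u^Ra^n$, compares $n$ with $n'$, and then pops $u$ while making the respective comparison with $v$. Its stack turns only once, so $X_3$ is linear~\cite{GS}. We can thus construct a DPDA for
\[L=X_1\,\$\,Y\ \cup\ X_3\,\$\,\{c,d\}^*,\qquad\text{where }Y=\{c^jd^j\mid j\geq 0\}.\]
We show that $L$ is linear iff the machine halts.

Suppose that it halts. Let $\chi(u)$ be the largest $k$ such that $u$ begins with $\kappa_0\#\cdots\kappa_{k-1}\#$. The function $\chi$ is bounded, and $u\lhd v$ implies $\chi(u)<\chi(v)$. Hence the words of $X$ with $\chi(u)=\chi(v)$ form a regular set $R$ such that $X_1\subseteq R\subseteq X_1\cup X_3$. Then $L=R\,\$\,Y\cup X_3\,\$\,\{c,d\}^*$ is linear.

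Suppose that the machine does not halt and that $L$ is linear. We take a grammar for $L$ without useless nonterminals, with rules of the forms $N\to eN'$, $N\to N'e$ and $N\to\varepsilon$, where $e$ is a letter. Let $R$ be the regular set of words $x$ such that some sentential form begins with $x\$N$, for a nonterminal $N$. Then $R\cap X_2=\emptyset$, since no word of $L$ begins with $x\$$ for $x\in X_2$.

We also have $X_1\subseteq R$. Otherwise, for some $x\in X_1$, every derivation of a word $x\$t$ would produce the whole of $\$t$ to the right of the nonterminal. A finite automaton could then guess the derivation while reading $t$ backwards, remembering the nonterminal and the position in $x$. Thus $Y$ would be regular, which it is not.

Put $u_k=\kappa_0\#\cdots\kappa_{k-1}\#$. For some $k<l$, the words $u_k^R$ and $u_l^R$ lead to the same state of a deterministic finite automaton for $R$. Since $u_l^Ra^nb^nu_l\in R$, we get $u_k^Ra^nb^nu_l\in R$ for all $n\geq 1$. For large $n$, pumping gives $u_k^Ra^nb^{n'}u_l\in R$ with $n'>n$. But $u_k\lhd u_l$, so this word is in $X_2$, a contradiction.\qed

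\end{document}
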